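\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\GI}{\mathbf{GI}}
\newcommand{\DT}{\mathbf{DTiso}}
\newcommand{\SUM}{\mathbf{SUMiso}}
\newcommand{\Sig}{\operatorname{Sig}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\mP}{\mathsf{p}}
\newcommand{\mNP}{\mathsf{np}}
\newcommand{\mNPN}{\mathsf{npn}}

\title{Decision tree isomorphism is GI-complete,\\ via the hexagonal lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

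\begin{document}
\maketitle

\begin{abstract}
Two decision trees are isomorphic when they compute the same Boolean function
after a renaming of the variables. Deciding this is at least as hard as graph
isomorphism. Arvind, K\"obler, Kuhnert, Rattan and Vasudev gave a converse
reduction for trees of bounded rank, but its cost is not polynomial for
general trees.

We remove the restriction on the rank. To every decision tree we associate a
\emph{signature}: a weighted set of subcubes, of polynomial size and computable
in logarithmic space. It depends only on the function computed by the tree,
determines that function, and commutes with permutations and negations of the
variables. The construction views the tree as a short vector in a tensor power
of the hexagonal lattice, where an approximation is enough to identify it.

It follows that decision tree isomorphism and graph isomorphism are equivalent
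under logarithmic space many-one reductions. The same holds when the inputs and
the output may also be negated, and when trees are replaced by disjoint DNF
formulas or by sums of trees with unary integer weights.
\end{abstract}

\section{Introduction}

\subsection*{Decision trees: from equivalence to isomorphism}

A decision tree describes a Boolean function together with an order in which to
read its variables, so one function has many trees. It is nevertheless easy to
tell whether two trees compute the same function: any two leaves with different
values, one in each tree, must be reached by conflicting tests. Bagnol showed
that this equivalence problem is complete for logarithmic space~\cite{Bagnol}.

The \emph{isomorphism} problem asks whether two trees become equivalent after a
permutation of the variables. In logic synthesis, where negations of the inputs
and of the output are usually allowed as well, this kind of question is called
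Boolean matching. For arbitrary formulas it is coNP-hard; see Agrawal and
Thierauf~\cite{AT}. For read-once branching programs, and hence for decision
trees, Thierauf proved that it is not NP-hard unless the polynomial hierarchy
collapses~\cite{Thierauf}. Graph isomorphism ($\GI$) has the same property,
which raises the question of how the two problems compare.

The closest work on this question is by Arvind, K\"obler, Kuhnert, Rattan and
Vasudev~\cite{AKKRV}. They classify trees by \emph{rank}: a leaf has rank $0$,
and a node whose subtrees have ranks $r_0,r_1$ has rank $\max(r_0,r_1)$ if
these differ and $r_0+1$ otherwise. They prove that isomorphism is complete for
logarithmic space in rank $1$, and polynomial-time equivalent to $\GI$ in every
fixed rank $r\ge2$. The degree of their reduction grows with $r$, however, and
a tree with $s$ leaves can have rank $\log_2 s$. To our knowledge it has
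remained open whether the unrestricted problem reduces to $\GI$ in polynomial
time. We show that it does, and even in logarithmic space.

The obstacle is that a tree hides the symmetries of its function. The function
$x_1\vee\dots\vee x_n$ is invariant under all permutations, while each of its
trees singles out a first variable. We therefore look for a representation that
is \emph{canonical}, \emph{small} and \emph{equivariant}, the last word meaning
that renaming the variables of the function just renames them in the
representation. The usual candidates miss one of these requirements.
\begin{itemize}
\item The Fourier expansion and the set of prime implicants are canonical and
equivariant, but can be exponentially larger than the tree (see~\cite{SST} for
prime implicants). The DNF representations recently used to compare trees in
machine learning~\cite{McTavish} also have exponential cost in the worst
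case~\cite{MI}.
\item Minimal multiplicity automata are small~\cite{BBBKV}, but they are built
along a chosen order of the variables.
\item The large Fourier coefficients are few and give a good
approximation~\cite{KM}, but they do not determine the function: a leaf at
depth $d$ only affects them by $O(2^{-d})$.
\end{itemize}

\subsection*{The hexagonal lattice}

We repair the last candidate by changing the geometry. The three functions
$1-x$, $x$ and $-1$ add up to zero, so we can draw them as unit vectors at
angles of $120$ degrees. They generate the hexagonal lattice $A_2$. In its
$n$-th tensor power, the indicator of \emph{every} subcube has norm $1$,
whatever its dimension. A tree with $s$ leaves thus has norm at most $s$, while
two different integer-valued functions are at distance at least $1$. Deep
leaves are no longer negligible.

The ingredients of this observation have a history. The distance bound is a
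simple case of Kitaoka's results on minimal vectors in tensor products of
lattices~\cite[Chapter~7]{Kitaoka}. Treating the two restrictions of a function
and their difference on an equal footing is customary in the study of AND-EXOR
expressions (see for instance~\cite{NS}). Kalra and Sinha use the Barnes--Wall
lattice in a similar spirit to measure sums of stabilizer states~\cite{KS}.

It remains to extract a short canonical approximation, and this is the main
step. Subcubes are far from orthogonal, and listing all those that correlate
with the function is too costly. We take the \emph{fifth power} of the
correlations instead, and apply to it a fixed linear map, one variable at a
time. The result is concentrated on polynomially many subcubes, and it still
separates different functions. Its large entries form the signature.

\subsection*{Logspace reductions}

All our reductions are many-one and computable in logarithmic space. Such
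functions are closed under composition. We use the fact that the sum and the
product of a list of binary integers can be computed in logarithmic
space~\cite{HAB}. The number $n\ge1$ of variables is part of the input and is
written in unary. We call a problem $\GI$-\emph{complete} if it reduces to
$\GI$ and $\GI$ reduces to it.

\subsection*{Outline of the paper}

Section~\ref{sec:trees} defines the problems and builds the signature. We
replace trees by signed sums of cubes in Section~\ref{sec:sums}, study their
norm in Section~\ref{sec:norm}, introduce the quintic transform in
Section~\ref{sec:transform} and truncate it in Section~\ref{sec:sig}.
Section~\ref{sec:gi} turns signatures into graphs and proves the completeness
theorem.

\section{Isomorphism of decision trees}\label{sec:trees}

\begin{notation}
A \emph{function} is a map $f:\{0,1\}^n\to\mathbb Z$. We write $[n]$ for
$\{1,\dots,n\}$ and $d(\cdot,\cdot)$ for the Hamming distance between words.

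A \emph{renaming} is a pair $\sigma=(\pi,u)$, where $\pi$ is a permutation of
$[n]$ and $u\in\{0,1\}^n$. It acts on points and on functions by
\[
(\sigma x)_{\pi(i)}=x_i\oplus u_i,\qquad (\sigma f)(\sigma x)=f(x).
\]
\end{notation}

\begin{definition}[decision tree]
A \emph{decision tree} is a finite binary tree whose inner nodes are labeled by
variables among $x_1,\dots,x_n$ and whose leaves are labeled by $+1$ (true) or
$-1$ (false). The two edges leaving an inner node are labeled $0$ and $1$. The
value of the tree at $x$ is the label of the leaf reached from the root by
following, at each node, the edge given by the value of its variable.
\end{definition}

With this convention, negating the output replaces $f$ by $-f$. We treat the
three usual notions of matching together.

\begin{definition}[matching]
Two functions $f$ and $g$ \emph{match}
\begin{itemize}
\item in mode $\mP$, if $g=\sigma f$ for a renaming of the form $\sigma=(\pi,0)$;
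\item in mode $\mNP$, if $g=\sigma f$ for a renaming $\sigma$;
\item in mode $\mNPN$, if $g=\sigma f$ or $g=-\sigma f$ for a renaming $\sigma$.
\end{itemize}
\end{definition}

\begin{definition}[$\DT$]
For each mode $m$, $\DT_m$ is the decision problem:
\begin{center}
\emph{``Given two decision trees over $x_1,\dots,x_n$, do their functions match
in mode $m$?''}
\end{center}
\end{definition}

The isomorphism problem of~\cite{AKKRV} is $\DT_{\mP}$.

\subsection{Signed sums of cubes}\label{sec:sums}

All we use about a tree is that its function is a short sum of indicators of
subcubes. It is convenient to attach a sign to these indicators.

\begin{definition}[cube]
Let $\Sigma=\{0,1,*\}$, and define three functions of one variable by
\[
e_0(x)=1-x,\qquad e_1(x)=x,\qquad e_*(x)=-1 .
\]
A \emph{cube} is a word $a\in\Sigma^n$. Its function is
$e_a(x)=\prod_{i=1}^n e_{a_i}(x_i)$.
\end{definition}

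If $a$ has $k$ stars, then $e_a$ is $(-1)^k$ times the indicator of the set of
points that agree with $a$ outside the stars. Renamings act on cubes by the
same formula as on points, with $*\oplus u_i=*$. This action preserves the
Hamming distance and satisfies $\sigma e_a=e_{\sigma a}$.

\begin{definition}[signed sum]
A \emph{signed sum} of length $s$ is an expression
\[
f=\sum_{j=1}^s\varepsilon_j\,e_{a^j}
\qquad\text{with }\varepsilon_j\in\{+1,-1\},\quad a^j\in\Sigma^n ,
\]
where repetitions are allowed. Every function has one, since the indicators of
points are among the $e_a$. The \emph{length} $\ell(f)$ is the least length of
a signed sum for $f$.

For each mode $m$, $\SUM_m$ is the decision problem:
\begin{center}
\emph{``Given two signed sums over $x_1,\dots,x_n$, do their functions match in
mode $m$?''}
\end{center}
\end{definition}

The next lemma is the usual reading of a tree as a sum over its leaves. That it
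can be done in logarithmic space is also used in~\cite{Bagnol}.

\begin{lemma}[trees as signed sums]\label{lem:trees}
From a decision tree with $s$ leaves, one can compute in logarithmic space a
signed sum of length at most $s$ for its function.
\end{lemma}

\begin{proof}
Skip the leaves whose path assigns both values to some variable. For every
other leaf, output the cube that records the assignments on its path and has
stars elsewhere. Give it the sign of the leaf times $(-1)^k$, where $k$ is its
number of stars. The corresponding subcubes partition $\{0,1\}^n$, so the sum
is correct. Each symbol is found by walking along one path, which takes a
constant number of pointers.
\end{proof}

\begin{corollary}[reduction]\label{cor:dtsum}
In each mode $m$, $\DT_m$ reduces to $\SUM_m$.
\end{corollary}

\begin{remark}\label{rem:other}
Other representations convert to signed sums in the same way. A DNF whose terms
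$t_1,\dots,t_s$ are pairwise disjoint has the $\pm1$-valued function
$2(t_1+\dots+t_s)-1$. A linear combination of trees, with integer coefficients
written in unary, is converted by repeating terms.
\end{remark}

\subsection{The hexagonal norm}\label{sec:norm}

\begin{definition}[hexagonal inner product]
For $f,g:\{0,1\}^n\to\mathbb R$, let
\[
\ip fg=\sum_{x,y\in\{0,1\}^n}\left(-\tfrac12\right)^{d(x,y)}f(x)\,g(y),
\qquad \|f\|=\sqrt{\ip ff}.
\]
\end{definition}

The matrix of this form is the $n$-th tensor power of
$\left(\begin{smallmatrix}1&-1/2\\-1/2&1\end{smallmatrix}\right)$, so it is
positive definite. It is invariant under renamings, as these preserve $d$.

\begin{lemma}[basic identities]\label{lem:basic}
For all cubes $a,b$ we have $\ip{e_a}{e_b}=(-1/2)^{d(a,b)}$. Moreover, if $f_0$
and $f_1$ are the restrictions of $f$ to $x_n=0$ and $x_n=1$, and
$f_*=f_0-f_1$, then
\[
2\|f\|^2=\|f_0\|^2+\|f_1\|^2+\|f_*\|^2 .
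\]
\end{lemma}

\begin{proof}
For $n=1$, the value vectors of $e_0,e_1,e_*$ are $(1,0)$, $(0,1)$ and
$(-1,-1)$. Each has norm $1$, and any two have inner product $-1/2$. For
general $n$, the sum defining $\ip{e_a}{e_b}$ factors over the coordinates.

Splitting the sum for $\|f\|^2$ according to $x_n$ and $y_n$ gives
$\|f\|^2=\|f_0\|^2+\|f_1\|^2-\ip{f_0}{f_1}$, which is the second identity.
\end{proof}

The norm depends only on the function, and it determines the length up to a
polynomial. This will let us choose a precision without referring to a
particular tree.

\begin{lemma}[norm and length]\label{lem:length}
Every function $f$ satisfies $\|f\|\le\ell(f)\le\|f\|^4$.
\end{lemma}

\begin{proof}
The first inequality is the triangle inequality. We prove the second by
induction on $n$, starting from $n=0$. There $f$ is an integer, and
$\ell(f)=|f|\le|f|^4=\|f\|^4$.

For $n\ge1$ we have the Shannon expansion and the two Davio expansions
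\[
f\;=\;f_0\,e_0(x_n)+f_1\,e_1(x_n)
\;=\;-f_0\,e_*(x_n)-f_*\,e_1(x_n)
\;=\;-f_1\,e_*(x_n)+f_*\,e_0(x_n).
\]
Hence $\ell(f)$ is at most the sum of the lengths of any two of the
integer-valued functions $f_0,f_1,f_*$. Let $A\le B\le C$ be their squared
norms, and choose the two smallest. By induction and Lemma~\ref{lem:basic},
\[
\ell(f)\le A^2+B^2\le(A+B)\,C\le\Big(\frac{A+B+C}{2}\Big)^2=\|f\|^4 .\qedhere
\]
\end{proof}

\begin{corollary}[visibility]\label{cor:visible}
For every function $h\ne0$ there is a cube $a$ with
$|\ip h{e_a}|\ge\ell(h)^{-1/2}$.
\end{corollary}

\begin{proof}
Take a shortest signed sum $h=\sum_j\varepsilon_je_{a^j}$. Then
$\sum_j\varepsilon_j\ip h{e_{a^j}}=\|h\|^2\ge\ell(h)^{1/2}$, and the sum has
$\ell(h)$ terms.
\end{proof}

\begin{remark}
The large correlations of $f$ with cubes therefore determine $f$ among the
functions of small length. But there are too many of them: already for $f=e_b$,
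every cube within distance $k$ of $b$ has correlation at least $2^{-k}$ in
absolute value. At precision $1/n$ this gives $n^{\Theta(\log n)}$ cubes.
\end{remark}

\subsection{The quintic transform}\label{sec:transform}

We now define a transform that collapses these correlations to the single cube
$b$, and that behaves well on sums of cubes.

\begin{notation}
Let $I$ and $J$ be the identity and all-ones matrices indexed by $\Sigma$. Let
$K$ be the matrix with entries $K_{\alpha\beta}=\ip{e_\alpha}{e_\beta}^5$, that
is, $1$ on the diagonal and $-1/32$ elsewhere. Using $J^2=3J$, we get
\begin{equation}\label{eq:K}
K=\tfrac1{32}(33I-J),\qquad K^{-1}=\tfrac{32}{33}\left(I+\tfrac1{30}J\right).
\end{equation}
We write $|v|_1$ for the sum of the absolute values of the entries of a
vector $v$.
\end{notation}

\begin{definition}[quintic transform]\label{def:transform}
The \emph{quintic transform} of a function $f$ is the unique map
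$\widehat f:\Sigma^n\to\mathbb Q$ such that
\begin{equation}\label{eq:def}
\ip f{e_a}^5=\sum_{c\in\Sigma^n}\left(-\tfrac1{32}\right)^{d(a,c)}\widehat f(c)
\qquad\text{for every cube }a .
\end{equation}
It is well defined, because the matrix of this system is $K^{\otimes n}$.
\end{definition}

\begin{lemma}[equivariance]\label{lem:equiv}
If $g=\eta\,\sigma f$ for a renaming $\sigma$ and a sign $\eta$, then
$\widehat g(\sigma c)=\eta\,\widehat f(c)$ for every cube $c$.
\end{lemma}

\begin{proof}
We have $\ip g{e_{\sigma a}}^5=\eta\ip f{e_a}^5$ and
$d(\sigma a,\sigma c)=d(a,c)$. So the map $\sigma c\mapsto\eta\widehat f(c)$
solves the system~\eqref{eq:def} for $g$.
\end{proof}

To compute the transform of a signed sum, we expand the fifth power and look at
five cubes at a time, coordinate by coordinate.

\begin{definition}[local weights]
For $b=(b_1,\dots,b_5)\in\Sigma^5$, define $v_b,w_b\in\mathbb Q^\Sigma$ by
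\[
v_b(\alpha)=\prod_{t=1}^5\ip{e_{b_t}}{e_\alpha},\qquad w_b=K^{-1}v_b .
\]
We call $b$ \emph{unanimous} if $b_1=\dots=b_5$.
\end{definition}

\begin{lemma}[local contraction]\label{lem:local}
If $b$ is unanimous, then $w_b$ is $1$ at $b_1$ and $0$ elsewhere. Otherwise
$|w_b|_1<2/3$. In both cases $990\,w_b$ has integer entries, and
\[
\sum_{\alpha\in\Sigma}|w_b(\alpha)|^{3/4}\le1 .
\]
\end{lemma}

\begin{proof}
If $b$ is unanimous, then $v_b$ is the column of $K$ indexed by $b_1$. This
gives the value of $w_b$, and the displayed sum equals $1$.

In general, if $\alpha$ occurs $m_\alpha$ times in $b$, then
$|v_b(\alpha)|=2^{m_\alpha}/32$. When $b$ is not unanimous, the possibilities
are, up to order:
\[
\begin{array}{c|cccc}
\text{multiplicities}&(4,1,0)&(3,2,0)&(3,1,1)&(2,2,1)\\\hline
32\,|v_b|_1&19&13&12&10
\end{array}
\]
By~\eqref{eq:K}, the entries of $K^{-1}$ are positive and each column adds up
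to $\frac{32}{33}\cdot\frac{11}{10}=\frac{16}{15}$. Hence
$|w_b|_1\le\frac{16}{15}\cdot\frac{19}{32}=\frac{19}{30}<\frac23$. H\"older's
inequality then gives
\[
\sum_\alpha|w_b(\alpha)|^{3/4}\le3^{1/4}\,|w_b|_1^{3/4}
<\left(3\cdot\tfrac8{27}\right)^{1/4}<1 .
\]
Finally, $990\,w_b=(30I+J)(32\,v_b)$ is an integer vector.
\end{proof}

\begin{lemma}[expansion]\label{lem:expansion}
Let $f=\sum_{j=1}^s\varepsilon_je_{a^j}$. For
$\mathbf j=(j_1,\dots,j_5)\in[s]^5$, put
$\varepsilon_{\mathbf j}=\varepsilon_{j_1}\cdots\varepsilon_{j_5}$ and
$b(\mathbf j,i)=(a^{j_1}_i,\dots,a^{j_5}_i)$. Then
\[
\widehat f(c)=\sum_{\mathbf j\in[s]^5}\varepsilon_{\mathbf j}\,W_{\mathbf j}(c),
\qquad\text{where}\quad
W_{\mathbf j}(c)=\prod_{i=1}^n w_{b(\mathbf j,i)}(c_i).
\]
\end{lemma}

\begin{proof}
Inner products of cubes factor over the coordinates, so
\[
\ip f{e_a}^5
=\sum_{\mathbf j}\varepsilon_{\mathbf j}\prod_{t=1}^5\ip{e_{a^{j_t}}}{e_a}
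=\sum_{\mathbf j}\varepsilon_{\mathbf j}\prod_{i=1}^n v_{b(\mathbf j,i)}(a_i).
\]
As a vector indexed by $a$, each product on the right is the tensor product of
the vectors $v_{b(\mathbf j,i)}$. Applying $(K^{-1})^{\otimes n}$ turns it into
$W_{\mathbf j}$.
\end{proof}

We can now prove the two properties on which the signature rests. The first
says that the transform is nearly sparse, with a bound independent of $n$.

\begin{lemma}[concentration]\label{lem:concentration}
Every function $f$ satisfies
$\displaystyle\sum_{c\in\Sigma^n}|\widehat f(c)|^{3/4}\le\ell(f)^5$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:expansion} to a shortest signed sum. By
Lemma~\ref{lem:local}, each $\mathbf j$ satisfies
\[
\sum_{c}|W_{\mathbf j}(c)|^{3/4}
=\prod_{i=1}^n\sum_{\alpha\in\Sigma}|w_{b(\mathbf j,i)}(\alpha)|^{3/4}\le1 .
\]
There are $\ell(f)^5$ tuples $\mathbf j$, and
$|p+q|^{3/4}\le|p|^{3/4}+|q|^{3/4}$ for all reals $p,q$.
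\end{proof}

The second says that the transforms of different functions differ noticeably in
a \emph{single} entry.

\begin{lemma}[separation]\label{lem:separation}
Let $f\ne g$ be functions of length at most $L$. Then some cube $c$ satisfies
\[
|\widehat f(c)-\widehat g(c)|\ge(2L)^{-30}.
\]
\end{lemma}

\begin{proof}
Since $\ell(f-g)\le2L$, Corollary~\ref{cor:visible} gives a cube $a$ for which
$p=\ip f{e_a}$ and $q=\ip g{e_a}$ satisfy $|p-q|\ge(2L)^{-1/2}$. Put
$r=(p+q)/2$ and $t=|p-q|/2$. Then
\[
|p^5-q^5|=10r^4t+20r^2t^3+2t^5\ge2t^5\ge\tfrac1{16}(2L)^{-5/2}.
\]
Let $\Delta=\widehat f-\widehat g$ and $M=\max_c|\Delta(c)|$. The coefficients
in~\eqref{eq:def} have absolute value at most $1$. Together with
Lemma~\ref{lem:concentration}, this gives
\[
|p^5-q^5|\le\sum_c|\Delta(c)|\le M^{1/4}\sum_c|\Delta(c)|^{3/4}
\le M^{1/4}\cdot2L^5 .
\]
Comparing the two estimates, we get
$M^{1/4}\ge(2L)^{-5/2}/(32L^5)=(2L)^{-15/2}$.
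\end{proof}

\begin{remark}
Five is the least exponent for which this argument works. Separation needs an
odd exponent. For exponent one the matrix $K$ is singular. For exponent three,
the triple $(0,1,*)$ has local weights $(\frac13,\frac13,\frac13)$, so there is
no contraction.
\end{remark}

\subsection{Signatures}\label{sec:sig}

\begin{definition}[signature]\label{def:sig}
For a function $f$, let
\[
L(f)=\max\big(1,\lceil\|f\|^4\rceil\big),\qquad
\tau(f)=\tfrac12\,(2L(f))^{-30}.
\]
A cube $c$ is \emph{heavy} for $f$ if $|\widehat f(c)|\ge\tau(f)$. The
\emph{signature} of $f$ is
\[
\Sig(f)=\Big(L(f),\ \big\{(c,\widehat f(c)) : c\text{ is heavy for }f\big\}\Big).
\]
A renaming $\sigma$ acts on a signature by replacing each cube $c$ with
$\sigma c$ and leaving the numbers unchanged.
\end{definition}

\begin{example}
The $0/1$-valued indicator of $x_1\vee\dots\vee x_n$ is
$f=(-1)^ne_{*\cdots*}-e_{0\cdots0}$. We have $\|f\|^2=2-2^{1-n}$, so
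$L(f)\le4$. Of the $32$ terms in Lemma~\ref{lem:expansion}, two are signed
point masses at $*\cdots*$ and $0\cdots0$. The other thirty are bounded
everywhere by $(2/3)^n$. For large $n$ the signature thus has exactly two
cubes. Both are fixed by all permutations of the variables, and they are the
same whichever tree we start from.
\end{example}

\begin{theorem}[canonicity]\label{thm:canon}
Let $f,g$ be functions and $\sigma$ a renaming. Then $g=\sigma f$ if and only
if $\Sig(g)=\sigma\Sig(f)$. If $\ell(f)\le s$ for an integer $s\ge1$, then $f$
has at most $2^{24}s^{95}$ heavy cubes.
\end{theorem}

\begin{proof}
Renamings preserve the norm, so Lemma~\ref{lem:equiv} gives
$\Sig(\sigma f)=\sigma\Sig(f)$. For the first claim it is therefore enough to
show that $\Sig$ is injective.

Suppose that $\Sig(f)=\Sig(g)$. The two functions have the same $L$ and the
same $\tau$, and both have length at most $L$ by Lemma~\ref{lem:length}. Their
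transforms agree on the heavy cubes. On any other cube, both transforms are
smaller than $\tau$ in absolute value. Hence
$|\widehat f(c)-\widehat g(c)|<2\tau=(2L)^{-30}$ for every $c$, and
Lemma~\ref{lem:separation} forces $f=g$.

If $\ell(f)\le s$, then $L(f)\le s^4$ by Lemma~\ref{lem:length}, so that
\begin{equation}\label{eq:tau}
\tau(f)\ge2^{-31}s^{-120}.
\end{equation}
By Lemma~\ref{lem:concentration}, the number of heavy cubes is at most
$s^5\,\tau(f)^{-3/4}\le2^{24}s^{95}$.
\end{proof}

We still have to find the heavy cubes among the $3^n$ possible ones. The local
contraction shows that each of them is close to five terms of the input.

\begin{lemma}[computing signatures]\label{lem:compute}
Given a signed sum for $f$, one can compute $\Sig(f)$ in logarithmic space.
\end{lemma}

\begin{proof}
The empty sum has signature $(1,\varnothing)$, so let
$f=\sum_{j=1}^s\varepsilon_je_{a^j}$ with $s\ge1$. We keep the notation of
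Lemma~\ref{lem:expansion}.

\emph{The threshold.} By Lemma~\ref{lem:basic},
\[
2^n\|f\|^2=\sum_{j,j'}\varepsilon_j\varepsilon_{j'}\,
(-1)^{d(a^j,a^{j'})}\,2^{\,n-d(a^j,a^{j'})}.
\]
We compute this integer and find $L(f)$ by trying the values $1,\dots,s^4$.

\emph{The candidates.} For $\mathbf j\in[s]^5$, let $D_{\mathbf j}$ be the set
of coordinates $i$ for which $b(\mathbf j,i)$ is not unanimous. Let $c$ be
heavy. By Lemma~\ref{lem:expansion} and~\eqref{eq:tau}, some $\mathbf j$
satisfies
\[
|W_{\mathbf j}(c)|\ge\tau(f)/s^5\ge2^{-31}s^{-125}.
\]
Since $W_{\mathbf j}(c)\ne0$, Lemma~\ref{lem:local} shows that $c$ agrees with
$a^{j_1}$ outside $D_{\mathbf j}$. The same lemma gives
$|W_{\mathbf j}(c)|\le(2/3)^{|D_{\mathbf j}|}\le2^{-|D_{\mathbf j}|/2}$, and
therefore
\[
|D_{\mathbf j}|\le k:=62+250\lceil\log_2s\rceil .
\]
So every heavy cube is described by a tuple $\mathbf j$ with
$|D_{\mathbf j}|\le k$ and the list of its symbols on $D_{\mathbf j}$. A
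description has $O(1+\log s)$ bits. We can run through all descriptions, and
recover any symbol of the cube described, in logarithmic space.

\emph{The values.} For a candidate $c$, the number $990^n\widehat f(c)$ is a
signed sum of $s^5$ products, each of $n$ integers taken from the fixed table
of the $990\,w_b$. It is thus computable exactly in logarithmic space. We keep
the candidates that reach the threshold, remove duplicates and sort the list.
This is a composition of a constant number of logarithmic space computations.
\end{proof}

\section{Equivalence with graph isomorphism}\label{sec:gi}

\subsection{Isomorphism of signed sums reduces to graph isomorphism}

A signature is a weighted hypergraph on the $2n$ literals, and we pass to its
incidence graph. Isomorphisms of colored graphs are required to preserve
colors.

\begin{definition}[signature graph]
The vertex-colored graph $\Gamma_{\mNP}(f)$ consists of:
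\begin{itemize}
\item for each $i\in[n]$, two adjacent vertices $(i,0)$ and $(i,1)$, of color
\textsf{literal};
\item for each heavy cube $c$, a vertex of color
$(\textsf{cube},\widehat f(c))$, adjacent to the vertices $(i,c_i)$ with
$c_i\ne*$;
\item a vertex of color $(\textsf{root},L(f))$, adjacent to all the others.
\end{itemize}
The graph $\Gamma_{\mP}(f)$ is the same, except that $(i,\beta)$ has color
$(\textsf{literal},\beta)$. The graph $\Gamma_{\mNPN}(f)$ is the disjoint union
of $\Gamma_{\mNP}(f)$ and $\Gamma_{\mNP}(-f)$.
\end{definition}

\begin{lemma}[matchings and isomorphisms]\label{lem:graph}
Two functions $f,g$ match in mode $m$ if and only if $\Gamma_m(f)$ and
$\Gamma_m(g)$ are isomorphic. In modes $\mP$ and $\mNP$, restriction to the
literal vertices is a bijection from the isomorphisms to the renamings $\sigma$
allowed in that mode with $g=\sigma f$.
\end{lemma}

\begin{proof}
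Let $m$ be $\mP$ or $\mNP$. An isomorphism preserves the set of literal
vertices and the perfect matching on it. It therefore acts on them as
$(i,\beta)\mapsto(\pi(i),\beta\oplus u_i)$ for a unique renaming
$\sigma=(\pi,u)$, and in mode $\mP$ the colors force $u=0$. A cube is
determined by its literal neighbors, so the vertex of $c$ is sent to the vertex
of $\sigma c$. As colors are preserved, $\Sig(g)=\sigma\Sig(f)$. Conversely,
every allowed renaming with $\Sig(g)=\sigma\Sig(f)$ defines an isomorphism in
this way. By Theorem~\ref{thm:canon}, these are exactly the allowed renamings
with $g=\sigma f$.

In mode $\mNPN$, each graph has two connected components, one for each root. If
the graphs are isomorphic, then $\Gamma_{\mNP}(g)$ is isomorphic to
$\Gamma_{\mNP}(\eta f)$ for some sign $\eta$, so $g=\eta\,\sigma f$ for some
$\sigma$. Conversely, $g=\sigma(\eta f)$ implies $-g=\sigma(-\eta f)$, and the
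two components can be paired up.
\end{proof}

\begin{corollary}[reduction]\label{cor:sumgi}
In each mode $m$, $\SUM_m$ reduces to $\GI$.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:compute} lets us build $\Gamma_m(f)$ and $\Gamma_m(g)$ in
logarithmic space. It remains to remove the colors. Number the colors that
occur in either graph as $1,2,\dots$, and let $N$ be the total number of
vertices. Attach $kN$ new pendant vertices to each vertex of color $k$. The old
vertices are now exactly those of degree greater than $1$, and the color of an
old vertex $v$ is $\lfloor\deg(v)/N\rfloor$. So the new graphs are isomorphic
if and only if the colored graphs are.
\end{proof}

At this point we have the reductions
\[
\DT_m\quad\longrightarrow\quad\SUM_m\quad\longrightarrow\quad\GI .
\]

\subsection{GI-completeness}

The $\GI$-hardness of $\DT_{\mP}$ is due to Arvind et al.~\cite{AKKRV}. We give
a short encoding that covers the three modes at once.

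\begin{lemma}[encoding a graph]\label{lem:hard}
In each mode $m$, $\GI$ reduces to $\DT_m$.
\end{lemma}

\begin{proof}
If the two graphs have different numbers of vertices, output a fixed negative
instance. Otherwise add six isolated vertices to each, and call the resulting
graphs $H$ and $H'$, on the vertex set $[n]$. This does not affect isomorphism.

Let $f_H(x)=+1$ if $x$ has Hamming weight at most $1$ or is the characteristic
vector of an edge of $H$, and $f_H(x)=-1$ otherwise. The tree that reads
$x_1,\dots,x_n$ in order and stops at the third $1$ computes $f_H$. Each of its
nodes is described by a depth and at most three positions, so it can be written
in logarithmic space. An isomorphism from $H$ to $H'$ makes $f_H$ and $f_{H'}$
match in all three modes.

Conversely, suppose that $f_{H'}=\eta\,\sigma f_H$ with $\sigma=(\pi,u)$. Each
of the two functions is positive on at most $1+n+\binom n2$ points, which is
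less than $2^{n-1}$ because $n\ge6$. Hence $\eta=+1$.

Call a point \emph{interior} for a function if the function is positive at that
point and at its $n$ neighbors. For $f_H$ and $f_{H'}$, the origin is interior.
A point of weight $1$ is not, since no vertex is adjacent to all the others. A
point of weight $2$ has a neighbor of weight $3$, and at points of larger
weight the function is negative. So the origin is the only interior point, and
$\sigma$ must fix it. Thus $u=0$, and $\pi$ maps the edges of $H$ onto those
of $H'$.
\end{proof}

With Corollaries~\ref{cor:dtsum} and~\ref{cor:sumgi}, this closes the cycle
\[
\GI\quad\longrightarrow\quad\DT_m\quad\longrightarrow\quad\SUM_m
\quad\longrightarrow\quad\GI
\]
and proves the main theorem.

\begin{theorem}[$\GI$-completeness]\label{thm:main}
For each mode $m\in\{\mP,\mNP,\mNPN\}$, the problems $\DT_m$ and $\SUM_m$ are
equivalent to graph isomorphism under logarithmic space many-one reductions.
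\end{theorem}

A decision tree is readily written as a disjoint DNF, and it is a sum of one
tree. By Remark~\ref{rem:other}, the theorem therefore also holds for disjoint
DNFs and for sums of trees with unary integer weights. Signatures give two
further algorithmic consequences.

\begin{corollary}[symmetries and negations]
Let $f$ and $g$ be given by decision trees or signed sums.
\begin{enumerate}
\item With an oracle for $\GI$, one can compute in polynomial time generators
of the group of renamings that fix $f$, and likewise for permutations alone.
\item Without any oracle, one can decide in polynomial time whether some
$u\in\{0,1\}^n$ satisfies $g(x)=f(x\oplus u)$ for all $x$.
\end{enumerate}
\end{corollary}

\begin{proof}
Generators of the automorphism group of a graph can be computed in polynomial
time with a $\GI$ oracle~\cite{Mathon}. Apply this to the uncolored version of
$\Gamma_{\mNP}(f)$ or $\Gamma_{\mP}(f)$ from Corollary~\ref{cor:sumgi}, and
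restrict the generators to the literal vertices. Every automorphism of the
colored graph extends to the pendant vertices, so Lemma~\ref{lem:graph} gives
the first claim.

For the second, reject if $L(f)\ne L(g)$. Otherwise form two hypergraphs on a
common set of colored vertices. It contains $(i,0)$ and $(i,1)$, both of color
$i$, and one vertex with a color of its own for each value of the transform
that occurs in either signature. A heavy cube $c$ gives the hyperedge made of
its value and of the $(i,c_i)$ with $c_i\ne*$. By Theorem~\ref{thm:canon}, the
isomorphisms between the two hypergraphs correspond to the required vectors
$u$. Isomorphism of hypergraphs whose vertex color classes have bounded size is
decidable in polynomial time~\cite{ADKT}.
\end{proof}

\section{Conclusion}

Isomorphism of decision trees has the same complexity as graph isomorphism,
with no assumption on depth or rank. Babai's quasipolynomial
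algorithm~\cite{Babai} applies to it through a reduction of polynomial size,
and a polynomial-time algorithm for either problem would give one for the
other. The exponents in our bounds are large, and we have not tried to make the
construction practical.

The proof uses the tree only through the bound on its hexagonal norm, and this
also marks its limits. Sums of trees with weights written in binary can have
exponential norm, and so can AND-EXOR expressions and diagrams with shared
subtrees. For instance, the $\pm1$-valued parity function has an ordered binary
decision diagram of linear size, but norm $3^{n/2}$. We do not know whether
isomorphism for these representations also reduces to graph isomorphism.

\end{document}
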